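\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Lsf}{{\mathsf L}}
\newcommand{\Msf}{{\mathsf M}}
\newcommand{\Nsf}{{\mathsf N}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Tsf}{{\mathsf T}}
\newcommand{\qsf}{{\mathsf q}}
\newcommand{\Fq}{\mathbb{F}_{\qsf}}
\newcommand{\Fm}{{\mathbf F}}
\newcommand{\Am}{{\mathbf A}}
\newcommand{\Vm}{{\mathbf V}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Dc}{{\mathcal D}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cost}{cost}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{On the Optimal Communication Cost and Number of Workers for Multi-User Linearly Separable Computation}
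\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-user linearly separable computation, each of $\Lsf$ users wants its own linear combination of $\Ksf$ messages. A worker can compute at most $\Msf$ messages and can multicast to at most $\Delta$ users. Existing schemes combine whole messages, and for generic demands every such scheme has communication cost at least $\Lsf\Ksf/(\Delta+\Msf-1)$. The cut-set bound is only $\Lsf\Ksf/(\Delta\Msf)$, and the information theoretic optimum between the two has been open.

We show that the cut-set bound is asymptotically tight. For fixed $\Delta$ and $\Msf$, and uniformly over all fields and all demand matrices, the optimal cost is the number of nonzero demand coefficients divided by $\Delta\Msf$, up to a term $o(\Lsf\Ksf)$. We also determine the number of workers when each has a bounded load. If $\Delta^2$ divides $\Lsf$ and $\Msf^2$ divides $\Ksf$, then $2\Lsf\Ksf/(\Delta\Msf)$ workers, each sending the length of one message, suffice for every demand. A converse for generic demands shows that the constant $2$ is optimal as $\Delta$ and $\Msf$ grow. In both results the gain over all schemes that combine whole messages is unbounded. Our schemes split the messages and introduce virtual demands that other workers cancel. The converses allow nonlinear encoding.
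\end{abstract}

\section{Introduction}
\label{sec:intro}
A computing cluster often serves many clients whose tasks are built from the same intermediate results. Two resources then limit each worker: the number of intermediate results it can compute, and the number of clients it can reach. Coding lets one transmission serve several results and several clients at once. This paper asks how far that saving can go.

We study the multi-user linearly separable computation problem of Khalesi and Elia~\cite{KE23,KE25}. There are $\Ksf$ datasets, and dataset $D_j$ yields a message $W_j$. User $i\in\{1,\ldots,\Lsf\}$ wants
$$
F_i=f_{i,1}W_1+\cdots+f_{i,\Ksf}W_{\Ksf}.
$$
In the {\it data assignment} phase, each worker is given at most $\Msf$ datasets and is connected to at most $\Delta$ users. In the {\it computing} phase, it multicasts a function of its messages. In the {\it decoding} phase, each user recovers its combination from what it has received. We want to minimize the total length of the transmissions. When the load of each worker is bounded, we want to minimize the number of workers.

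The case of one receiver has a large literature, which includes gradient coding~\cite{Tandon}, distributed linear transforms~\cite{ShortDot}, distributed linearly separable computation~\cite{WSJC20a,WSJC20,Zhang26}, and computation from generic linear observations~\cite{Sun26}. For many users, \cite{KE23} expressed a scheme as a sparse factorization of the demand matrix $\Fm=(f_{i,j})$. Tessellated computing~\cite{KE25} cuts $\Fm$ into $\Delta\times\Msf$ blocks and factors each block. It is shown there to be optimal, under conditions on the parameters, among schemes whose blocks do not overlap. The closest work is by Namboodiri, Peter, Malak and Elia~\cite{NPME26}. They design the assignment and the transmissions jointly, prove optimality over the reals in several regimes, and give a counting converse over finite fields.

In these multi-user formulations, a transmission is a linear combination of whole messages. We call such schemes {\it scalar}. For generic demands, a scalar scheme costs at least $\Lsf\Ksf/(\Delta+\Msf-1)$, because a rank-one $\Delta\times\Msf$ block has only $\Delta+\Msf-1$ free parameters. This argument says nothing about schemes that split the messages. For those, the cut-set bound gives only $\Lsf\Ksf/(\Delta\Msf)$. To the best of our knowledge, even the order of the optimum was not known.

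We take message splitting from the single-master scheme of Wan, Sun, Ji and Caire~\cite{WSJC20}. That scheme splits the messages, so that the demand becomes a block matrix with repeated copies of $\Fm$. It adds {\it virtual demands}, which are unrequested combinations whose coefficients are design variables. It then fixes a structured part of the unknowns, so that the bilinear design constraints become linear. Parts of our schemes resemble these last two steps, with a difference. In~\cite{WSJC20} the master decodes the virtual demands and discards them. Here they are handed to other workers, who cancel them.\footnote{Other borrowed ingredients are as follows. Greedily removing complete bipartite subgraphs is a classical device in the spirit of~\cite{Lupanov}, and we control it with the K\H{o}v\'ari--S\'os--Tur\'an bound~\cite{KST}. Section~\ref{sec:workers} uses the standard product rule for contractions in an exterior algebra~\cite{Bourbaki}. It is known in other problems that very long inputs can defeat counting bounds, for example for branching programs~\cite{Potechin} and conditional disclosure of secrets~\cite{AA18}. These results, and the Hurwitz--Radon construction of sum-of-squares identities from anticommuting matrices (see~\cite{Hrubes}), suggested looking for the schemes given here.}

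\subsection*{Contributions}
\begin{itemize}
\item We propose a scheme whose communication cost meets the cut-set bound up to $o(\Lsf\Ksf)$, for every demand matrix over every field. This settles the optimal cost to first order when $\Delta$ and $\Msf$ are fixed and $\Lsf,\Ksf$ grow.
\item We propose a second scheme with $2\Lsf\Ksf/(\Delta\Msf)$ workers of unit load, for $\Delta^2\mid\Lsf$ and $\Msf^2\mid\Ksf$. We prove an information theoretic converse showing that, for generic demands, this number is optimal to first order as $\Delta,\Msf\to\infty$.
\item For $\Lsf=\Ksf$ and generic demands, we determine both optima within a factor $\Ksf^{o(1)}$ for all $\Delta$ and $\Msf$.
\end{itemize}

\subsection*{Paper Organization}
Section~\ref{sec:model} gives the model and the scalar benchmark. Section~\ref{sec:main} states the results. Section~\ref{sec:converse} proves the converse, and Sections~\ref{sec:cost} and~\ref{sec:workers} present the two schemes. Section~\ref{sec:conclusion} lists what remains open. Two short proofs are deferred to the Appendices.

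\subsection*{Notation Convention}
We write $[n]=\{1,\ldots,n\}$. The $a$-th smallest element of a set $\Ic$ is $\Ic(a)$. The sub-matrix of $\Fm$ with rows $\Ic$ and columns $\Jc$ is $\Fm_{\Ic,\Jc}$, and $w(\Fm)$ is the number of nonzero entries of $\Fm$. The $B\times B$ identity matrix is $I_B$. Entropies are in base $\qsf$, $\log$ is in base $2$, and $\ln$ is the natural logarithm. For positive integers $a,b,r,s$, let
\begin{align}
\zeta(a,b;r,s):=\left(\frac{s}{b}\right)^{1/r}+\frac{r}{a}.
\label{eq:zeta}
\end{align}

\section{System Model}
\label{sec:model}

\subsection{Problem formulation}
A $(\Ksf,\Lsf,\Msf,\Delta)$ system has $1\le\Msf\le\Ksf$ and $1\le\Delta\le\Lsf$. The messages $W_1,\ldots,W_{\Ksf}$ are independent column vectors, each uniform on $\Fq^{B}$. The demand matrix $\Fm\in\Fq^{\Lsf\times\Ksf}$ is known to everyone, and the whole scheme may depend on it.

\paragraph*{Data assignment phase}
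The scheme chooses a number of workers $\Nsf$. Worker $n$ gets a set of datasets $\Zc_n\subseteq[\Ksf]$ and a set of users $\Uc_n\subseteq[\Lsf]$, with
$$
|\Zc_n|\le\Msf,\qquad |\Uc_n|\le\Delta .
$$
We call $\Uc_n\times\Zc_n$ the {\it tile} of worker $n$. Tiles may overlap.

\paragraph*{Computing phase}
Worker $n$ forms $X_n\in\Fq^{T_n}$, an arbitrary function of $(W_j:j\in\Zc_n)$. All users in $\Uc_n$ receive $X_n$.

\paragraph*{Decoding phase}
User $i$ estimates $F_i=\sum_j f_{i,j}W_j$ from $(X_n:i\in\Uc_n)$. Let $\varepsilon$ be the probability that some user is wrong.

We consider sequences of schemes with $B\to\infty$ and $\varepsilon\to0$. The {\it optimal communication cost} $\Rsf^\star(\Fm)$ is the infimum of the numbers $\Rsf$ for which such a sequence has $\sum_nT_n\le\Rsf B$. For a load limit $\Tsf\ge1$, the {\it optimal number of workers} $\Nsf^\star(\Fm,\Tsf)$ is the least $\Nsf$ for which such a sequence has $\Nsf$ workers and $T_n\le\Tsf B$ for all $n$. Clearly,
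\begin{align}
\Rsf^\star(\Fm)\le\Nsf^\star(\Fm,1),\qquad \Nsf^\star(\Fm,\Tsf)\le\Nsf^\star(\Fm,1).
\label{eq:relations}
\end{align}
A zero-error scheme for one value of $B$ gives such a sequence by repetition.

\subsection{Review of scalar schemes}
In a scalar scheme, each transmission is $\sum_{j\in\Zc_n}e_jW_j$ with $e_j\in\Fq$, and the users decode by scalar linear combinations. A scalar scheme of cost $\Rsf$ therefore writes $\Fm$ as a sum of $\Rsf$ matrices of rank at most one, each supported in a tile.

Suppose that $\Delta\mid\Lsf$ and $\Msf\mid\Ksf$. Tessellation~\cite{KE25} spends $\min\{\Delta,\Msf\}$ transmissions on each block, for a total of $\Lsf\Ksf/\max\{\Delta,\Msf\}$. Overlapping tiles can save at most a further factor of $2$. This follows from a counting argument of the kind used in~\cite{NPME26}, which we include only as a benchmark.

\begin{prop}
\label{prop:scalar}
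Fix $(\Ksf,\Lsf,\Msf,\Delta)$ and draw $\Fm$ uniformly. With probability tending to $1$ as $\qsf\to\infty$, every scalar scheme has cost at least $\Lsf\Ksf/(\Delta+\Msf-1)$.
\end{prop}
\begin{IEEEproof}
A $\Delta\times\Msf$ tile supports $1+(\qsf^\Delta-1)(\qsf^{\Msf}-1)/(\qsf-1)\le2\qsf^{\Delta+\Msf-1}$ matrices of rank at most one. Hence at most $\big(2\binom{\Lsf}{\Delta}\binom{\Ksf}{\Msf}\qsf^{\Delta+\Msf-1}\big)^{\Rsf}$ demand matrices have scalar cost at most $\Rsf$. This is $o(\qsf^{\Lsf\Ksf})$ when $\Rsf(\Delta+\Msf-1)<\Lsf\Ksf$.
\end{IEEEproof}

\section{Main Results}
\label{sec:main}
We begin with the converse, which is proved in Section~\ref{sec:converse}. Its first part is the cut-set bound.

\begin{thm}
\label{thm:converse}
For every demand matrix $\Fm$,
\begin{align}
\Rsf^\star(\Fm)\ge\max\left\{\frac{w(\Fm)}{\Delta\Msf},\ \rank(\Fm)\right\}.
\label{eq:convR}
\end{align}
Let $r=\lfloor\Tsf\rfloor+1$. If all entries and all $r\times r$ minors of $\Fm$ are nonzero, then
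\begin{align}
\Nsf^\star(\Fm,\Tsf)\ge\frac{2\Lsf\Ksf}{\Delta\Msf\,\big(1+\zeta(\Delta,\Msf;r,r)\big)}.
\label{eq:convN}
\end{align}
\hfill$\square$
\end{thm}

The next two theorems are proved in Sections~\ref{sec:cost} and~\ref{sec:workers}. Both schemes are linear and have zero error.

\begin{thm}
\label{thm:cost}
Let $\Delta,\Msf\ge2$ and $\eta=1/(2\Msf\ln(\Delta\Msf))$. For every $\qsf$ and every $\Fm$,
\begin{align}
\Rsf^\star(\Fm)\le\frac{w(\Fm)}{\Delta\Msf}+3\,\Lsf\Ksf\;\zeta(\Lsf,\Ksf;\Delta,\Msf)^{\eta}.
\label{eq:achR}
\end{align}
\hfill$\square$
\end{thm}

\begin{thm}
\label{thm:workers}
Let $m,x,y\ge1$ and $0\le h\le m$ be integers with $x^{m-h}\le\Delta$ and $y^{h}\le\Msf$. For every $\qsf$ and every $\Fm$,
\begin{align}
\Nsf^\star(\Fm,1)\le2^{m-1}x^{h}y^{m-h}\left\lceil\frac{\Lsf}{x^m}\right\rceil\left\lceil\frac{\Ksf}{y^m}\right\rceil .
\label{eq:achN}
\end{align}
In particular, the choice $(m,h,x,y)=(2,1,\Delta,\Msf)$ gives
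\begin{align}
\Nsf^\star(\Fm,1)\le2\Delta\Msf\left\lceil\frac{\Lsf}{\Delta^2}\right\rceil\left\lceil\frac{\Ksf}{\Msf^2}\right\rceil .
\label{eq:achN2}
\end{align}
\hfill$\square$
\end{thm}

Together, these bounds give the following optimality results.

\begin{thm}
\label{thm:opt}
\begin{enumerate}
\item Fix $\Delta,\Msf\ge2$. As $\Lsf,\Ksf\to\infty$, uniformly in $\qsf$ and $\Fm$,
\begin{align}
\Rsf^\star(\Fm)=\frac{w(\Fm)}{\Delta\Msf}+o(\Lsf\Ksf).
\label{eq:optR}
\end{align}
\item Let $\Delta^2\mid\Lsf$ and $\Msf^2\mid\Ksf$, and let $\Fm$ have no zero entry. Then
$$
\frac{\Lsf\Ksf}{\Delta\Msf}\le\Rsf^\star(\Fm)\le\frac{2\Lsf\Ksf}{\Delta\Msf}.
$$
If, in addition, $\Tsf$ is fixed and all minors of order $\lfloor\Tsf\rfloor+1$ are nonzero, then as $\Delta,\Msf\to\infty$,
\begin{align}
\Nsf^\star(\Fm,\Tsf)=\big(2-o(1)\big)\frac{\Lsf\Ksf}{\Delta\Msf}.
\label{eq:optN}
\end{align}
\item Let $\Lsf=\Ksf\ge2$, and let $\Fm$ be invertible with no zero entry. Put $\Rsf_0=\max\{\Ksf,\Ksf^2/(\Delta\Msf)\}$. For all $\Delta$ and $\Msf$,
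\begin{align}
\Rsf_0\le\Rsf^\star(\Fm)\le\Nsf^\star(\Fm,1)\le2^{3\sqrt{\log\Ksf}+4}\,\Rsf_0 .
\label{eq:optExp}
\end{align}
\end{enumerate}
\hfill$\square$
\end{thm}

Part 1 follows from~\eqref{eq:convR} and~\eqref{eq:achR}, since $\zeta(\Lsf,\Ksf;\Delta,\Msf)\to0$. Part 2 follows from Theorem~\ref{thm:converse}, \eqref{eq:relations} and~\eqref{eq:achN2}, since $\zeta(\Delta,\Msf;r,r)\to0$. Part 3 requires a choice of parameters in~\eqref{eq:achN}, which is made in Appendix~\ref{app:exp}.

A uniformly drawn $\Fm$ satisfies all the conditions on entries and minors with probability tending to $1$ as $\qsf\to\infty$. For such demands, \eqref{eq:optR} improves on every scalar scheme by a factor of at least $\Delta\Msf/(\Delta+\Msf-1)$ in the limit. This factor exceeds $1$ for all $\Delta,\Msf\ge2$, and it is unbounded. There is no conflict with the converses for scalar schemes, because ours split the messages.

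\begin{rem}
The uniformity in $\qsf$ is the substance of~\eqref{eq:optR}. If $\qsf$ stays fixed while $\Lsf,\Ksf\to\infty$, one can cover almost all nonzero entries by tiles on which $\Fm$ is constant, and a scalar scheme suffices. Proposition~\ref{prop:scalar} rules this out over large fields. Our constructions do not use the finiteness of the field, so they also work over the reals. \hfill$\square$
\end{rem}

Table~\ref{tab} compares the bounds for $\Delta=\Msf=s$, $\Lsf=\Ksf=s^2$ and unit load. Scalar schemes need on the order of $\Ksf^{3/2}$ workers there, while $2\Ksf$ workers suffice.

\begin{table}[ht]
\centering
\caption{Number of workers of unit load for generic demands}
\label{tab}
\begin{tabular}{rrrrr}
\toprule
$s$ & Tessellation & Scalar lower bound & Theorem~\ref{thm:workers} & Theorem~\ref{thm:converse} (lower bound)\\
\midrule
4 & 64 & 37 & 32 & 16\\
10 & 1\,000 & 527 & 200 & 122\\
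100 & 1\,000\,000 & 502\,513 & 20\,000 & 17\,221\\
\bottomrule
\end{tabular}
\end{table}

\section{Proof of Theorem~\ref{thm:converse}}
\label{sec:converse}
The following example shows where the factor $2$ in~\eqref{eq:convN} comes from.

\begin{example}
Let $\Tsf=1$, and suppose that the four entries of $\{1,2\}\times\{1,2\}$ lie in the tile of worker $1$ and in no other tile. Give users $1$ and $2$ all messages except $W_1$ and $W_2$. They must still learn two independent combinations of $W_1$ and $W_2$, and only $X_1$ can supply them. This needs $2B$ symbols, which exceeds the load limit. So the entries that a worker covers alone contain no $2\times2$ rectangle. They are therefore a small part of its tile, and most entries must be covered twice. \hfill$\square$
\end{example}

We use the K\H{o}v\'ari--S\'os--Tur\'an bound~\cite{KST} in the following form. Appendix~\ref{app:kst} recalls its proof.

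\begin{lem}
\label{lem:kst}
If a subset of $[a]\times[b]$ contains no product $\Ic\times\Jc$ with $|\Ic|=r$ and $|\Jc|=s$, then it has at most $ab\,\zeta(a,b;r,s)$ elements.
\end{lem}

Fix a scheme with error probability $\varepsilon$, and let $\delta=1+\varepsilon\Lsf B$. Along a sequence of schemes, $\delta=o(B)$. Take $\Ic\subseteq[\Lsf]$ and $\Jc\subseteq[\Ksf]$, and define
$$
Y=(F_i:i\in\Ic),\qquad X=(X_n:\Uc_n\cap\Ic\neq\emptyset),\qquad W'=(W_j:j\notin\Jc).
$$
We have $H(Y|W')=B\rank(\Fm_{\Ic,\Jc})$. Fano's inequality gives $H(Y|X,W')\le\delta$. Also, $X_n$ is a function of $W'$ whenever $\Zc_n\cap\Jc=\emptyset$. Hence
\begin{align}
B\rank(\Fm_{\Ic,\Jc})-\delta\le I(Y;X|W')\le H(X|W')\le\sum_{n:\ (\Uc_n\times\Zc_n)\cap(\Ic\times\Jc)\ne\emptyset}T_n .
\label{eq:cut}
\end{align}

Taking $\Ic=[\Lsf]$ and $\Jc=[\Ksf]$ gives $\Rsf^\star(\Fm)\ge\rank(\Fm)$. Next, sum~\eqref{eq:cut} over all single entries $(i,j)$ with $f_{i,j}\neq0$. Each worker is counted at most $\Delta\Msf$ times, so
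$$
w(\Fm)(B-\delta)\le\Delta\Msf\sum_nT_n .
$$
This proves~\eqref{eq:convR}.

For~\eqref{eq:convN}, take $B$ so large that $\delta<(r-\Tsf)B$, and note that $0<r-\Tsf\le1$. By~\eqref{eq:cut}, every entry lies in at least one tile. Call an entry {\it private} to worker $n$ if it lies in the tile of $n$ and in no other tile.

Suppose that the private entries of $n$ contain a product $\Ic\times\Jc$ with $|\Ic|=|\Jc|=r$. No other tile meets this product, and $\Fm_{\Ic,\Jc}$ has rank $r$. Then~\eqref{eq:cut} gives $T_n\ge rB-\delta>\Tsf B$, a contradiction. By Lemma~\ref{lem:kst}, each worker has at most $\Delta\Msf\,\zeta(\Delta,\Msf;r,r)$ private entries.

Every entry that is not private lies in at least two tiles. Counting incidences between entries and tiles gives
$$
\Nsf\Delta\Msf\ge2\Lsf\Ksf-\Nsf\Delta\Msf\,\zeta(\Delta,\Msf;r,r),
$$
which is~\eqref{eq:convN}.

\section{Proof of Theorem~\ref{thm:cost}}
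\label{sec:cost}
The scheme works in rounds. We first show one round on one tile.

\begin{example}
\label{ex:peel}
Let $\Delta=\Msf=2$. Consider a tile with nonzero entries, in which user $1$ wants $aW_1+bW_2$ and user $2$ wants $cW_1+dW_2$. Split $W_j$ into halves $W_{j,1}$ and $W_{j,2}$, and let the worker send
$$
X=W_{1,1}+W_{2,2}.
$$
This transmission does not depend on the demands. User $1$ uses it in both halves of its demand:
\begin{align*}
aW_{1,1}+bW_{2,1}&=aX+(bW_{2,1}-aW_{2,2}),\\
aW_{1,2}+bW_{2,2}&=bX+(aW_{1,2}-bW_{1,1}).
\end{align*}
The bracketed terms form a virtual demand. Its coefficient matrices on $W_1$ and $W_2$ are
$$
\begin{bmatrix}0&0\\-b&a\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}b&-a\\0&0\end{bmatrix},
$$
and each has rank $1$ instead of $2$. The same happens for user $2$. So one transmission of length $B/2$ has halved the rank of all $\Delta\Msf=4$ coefficients. This is exactly the efficiency that the cut-set bound allows.

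We cannot simply repeat the step on this tile, because its four new coefficients need not commute. However, different tiles can split the messages along different tensor factors. A group of entries with one entry from each tile then has commuting coefficients. After a change of basis, it is again a collection of ordinary demands, with half as many nonzero entries on average. \hfill$\square$
\end{example}

We now give the general scheme. A {\it block demand} of size $B$ is an array $\Am=(A_{i,j})$ of $B\times B$ matrices, which asks user $i$ to obtain $\sum_jA_{i,j}W_j$. The original demand is $\Fm\otimes I_B:=(f_{i,j}I_B)$.

An {\it elementary term} is a block demand $(p_iq_j)$, where the $p_i$ are column vectors, the $q_j$ are row vectors, at most $\Delta$ of the $p_i$ are nonzero, and at most $\Msf$ of the $q_j$ are nonzero. One worker serves it by sending the single symbol $\sum_jq_jW_j$, which user $i$ multiplies by $p_i$. Let $\cost(\Am)$ be the least number of elementary terms that sum to $\Am$. Then
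\begin{align}
\Rsf^\star(\Fm)\le\cost(\Fm\otimes I_B)/B\qquad\text{for every }B.
\label{eq:costR}
\end{align}

The following properties are immediate from the definition.
\begin{itemize}
\item[(a)] The cost is subadditive under sums of block demands.
\item[(b)] It is subadditive under entrywise direct sums. In particular, $\cost\big((A_{i,j}\otimes I_n)\big)\le n\cost(\Am)$.
\item[(c)] It does not change if every $A_{i,j}$ is replaced by $S^{-1}A_{i,j}S$ for one invertible matrix $S$.
\item[(d)] $\cost(\Fm\otimes I_B)\le B\,w(\Fm)$.
\end{itemize}

Put $z=\Lsf\Ksf\,\zeta(\Lsf,\Ksf;\Delta,\Msf)$ and $B_t=\Msf^{t\Lsf\Ksf}$. Define the affine, increasing function
\begin{align}
C_t(w)=\frac{w}{\Delta\Msf}+\left(1-\frac1{\Msf}\right)^{t}w+z\sum_{u=0}^{t-1}(\Delta\Msf)^u .
\label{eq:Ct}
\end{align}

\begin{lem}
\label{lem:rounds}
For every $t\ge0$ and every $\Fm\in\Fq^{\Lsf\times\Ksf}$, we have $\cost(\Fm\otimes I_{B_t})\le B_t\,C_t(w(\Fm))$.
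\end{lem}

\begin{IEEEproof}
We use induction on $t$. The case $t=0$ follows from (d). Assume the claim for $t$ and for all demand matrices. Write $B_{t+1}=B_1B_t$, and identify $\Fq^{B_1}$ with the tensor product of $\Lsf\Ksf$ copies of $\Fq^{\Msf}$. We decompose $\Fm\otimes I_{B_1}$ in three steps.

\paragraph*{Step 1 (choosing the tiles)}
Greedily remove pairwise disjoint products $\Ic_g\times\Jc_g$, $g\in[G]$, from the support of $\Fm$, with $|\Ic_g|=\Delta$ and $|\Jc_g|=\Msf$. Stop when no such product remains. Then $G\Delta\Msf\le w(\Fm)$, and in particular $G\le\Lsf\Ksf$. Let $\Fm^0$ hold the entries that are left. By Lemma~\ref{lem:kst}, $w(\Fm^0)\le z$.

\paragraph*{Step 2 (fixing the encoders and solving for the decoders)}
Consider tile $g$. For $j=\Jc_g(b)$, fix $q_j$ to be the $b$-th unit row vector of $\Fq^{\Msf}$. For $i\in\Ic_g$, the linear equations
$$
q_jp_i=f_{i,j},\qquad j\in\Jc_g,
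$$
have the solution $p_i=(f_{i,\Jc_g(1)},\ldots,f_{i,\Jc_g(\Msf)})^{\rm T}$. Since $f_{i,j}\ne0$ on the tile,
$$
\Pi_{i,j}:=f_{i,j}^{-1}\,p_iq_j
$$
is an $\Msf\times\Msf$ matrix of rank one with $\Pi_{i,j}^2=\Pi_{i,j}$.

Let $\widehat\Pi_{i,j}$ act as $\Pi_{i,j}$ on the $g$-th tensor factor of $\Fq^{B_1}$ and as the identity on the others. Let $\Am^g$ have the entries $f_{i,j}\widehat\Pi_{i,j}$ on tile $g$, and zero elsewhere. Up to reordering the factors, $\Am^g$ is the elementary term $(p_iq_j)$ tensored with $I_{B_1/\Msf}$. By (b) and (c),
\begin{align}
\cost(\Am^g)\le B_1/\Msf .
\label{eq:Ag}
\end{align}

\paragraph*{Step 3 (regrouping the virtual demands)}
For $(a,b)\in[\Delta]\times[\Msf]$, let $\Vm^{a,b}$ have the entry $f_{i,j}(I_{B_1}-\widehat\Pi_{i,j})$ at each of the $G$ distinct positions
$$
(i,j)=(\Ic_g(a),\Jc_g(b)),\qquad g\in[G],
$$
and zero elsewhere. Checking each entry gives
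\begin{align}
\Fm\otimes I_{B_1}=\Fm^0\otimes I_{B_1}+\sum_{g\in[G]}\Am^g+\sum_{(a,b)}\Vm^{a,b}.
\label{eq:decomp}
\end{align}

Fix $(a,b)$. For each $g\in[G]$, choose an invertible $S_g$ with
$$
S_g^{-1}\,\Pi_{\Ic_g(a),\Jc_g(b)}\,S_g={\rm diag}(1,0,\ldots,0).
$$
This is possible over any field, since the matrix is a projection of rank one. Let $S$ be the tensor product of the $S_g$, with identities on the unused factors.

The $G$ entries of $\Vm^{a,b}$ act on different factors, so conjugation by $S$ makes all of them diagonal. Index the basis of $\Fq^{B_1}$ by $\tau\in[\Msf]^{\Lsf\Ksf}$. For the position $(i,j)$ coming from tile $g$, the $\tau$-th diagonal element is $f_{i,j}$ if $\tau_g\neq1$, and $0$ if $\tau_g=1$.

Hence $\Vm^{a,b}$ is conjugate to the entrywise direct sum of $B_1$ ordinary demand matrices $\Fm^{a,b,\tau}\in\Fq^{\Lsf\times\Ksf}$, with
$$
w(\Fm^{a,b,\tau})=|\{g\in[G]:\tau_g\ne1\}|.
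$$
The average of this number over $\tau$ is $G(1-1/\Msf)$. Apply (b), (c) and the induction hypothesis. Since $C_t$ is affine,
\begin{align}
\cost(\Vm^{a,b}\otimes I_{B_t})\le\sum_\tau B_t\,C_t\big(w(\Fm^{a,b,\tau})\big)=B_{t+1}\,C_t\big(G(1-1/\Msf)\big).
\label{eq:Vab}
\end{align}

Finally, tensor~\eqref{eq:decomp} with $I_{B_t}$. Properties (a), (b) and (d), together with~\eqref{eq:Ag} and~\eqref{eq:Vab}, give
\begin{align*}
\frac{\cost(\Fm\otimes I_{B_{t+1}})}{B_{t+1}}
&\le z+\frac{G}{\Msf}+\Delta\Msf\,C_t\big(G(1-1/\Msf)\big)\\
&=G+\left(1-\frac1{\Msf}\right)^{t+1}G\Delta\Msf+z\sum_{u=0}^{t}(\Delta\Msf)^u\\
&=C_{t+1}(G\Delta\Msf)\le C_{t+1}(w(\Fm)).
\end{align*}
This completes the induction.
\end{IEEEproof}

\paragraph*{Performance}
Write $\zeta=\zeta(\Lsf,\Ksf;\Delta,\Msf)$. If $\zeta\ge1$, then~\eqref{eq:achR} follows from (d). Otherwise, take
$$
t=\left\lfloor\frac{\ln(1/\zeta)}{2\ln(\Delta\Msf)}\right\rfloor .
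$$
The second term of~\eqref{eq:Ct} is at most
$$
\Lsf\Ksf\,e^{-t/\Msf}\le\Lsf\Ksf\,e^{1/\Msf}\zeta^{\eta}\le2\Lsf\Ksf\,\zeta^\eta .
$$
Since $\eta\le1/2$, the third term is at most
$$
z(\Delta\Msf)^t\le\Lsf\Ksf\,\zeta^{1/2}\le\Lsf\Ksf\,\zeta^\eta .
$$
Lemma~\ref{lem:rounds} and~\eqref{eq:costR} now give~\eqref{eq:achR}.

\begin{rem}
The tiles used by this scheme depend only on the positions of the zeros of $\Fm$. Thus one data assignment serves all demand matrices without zero entries. \hfill$\square$
\end{rem}

\section{Proof of Theorem~\ref{thm:workers}}
\label{sec:workers}
The previous scheme removes the virtual demands gradually and uses many lightly loaded workers. We now choose virtual demands that cancel at once.

We index the sub-messages by the subsets of a finite ordered set $\Omega$. Equivalently, we view each message as an element of the exterior algebra $\Lambda$ over $\Fq$ with generators $e_v$, $v\in\Omega$. Its dimension is $B=2^{|\Omega|}$.

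For $\omega\in\Lambda$, let $\mu(\omega)$ be the linear map $W\mapsto\omega\wedge W$. For $v\in\Omega$, let $\iota_v$ be the contraction. It maps a monomial $e_{v_1}\wedge\cdots\wedge e_{v_d}$ with distinct indices to $0$ if $v$ is not among them. If $v=v_p$, it deletes $e_{v_p}$ and multiplies by $(-1)^{p-1}$.

For $\omega$ homogeneous of degree $d$, the product rule
$$
\iota_v(\omega\wedge W)=\iota_v(\omega)\wedge W+(-1)^d\,\omega\wedge\iota_v(W)
$$
holds in every characteristic~\cite[Ch.~III]{Bourbaki}, as one checks on monomials. In terms of linear maps, it reads
\begin{align}
\mu(\iota_v\omega)=\iota_v\,\mu(\omega)-(-1)^d\,\mu(\omega)\,\iota_v .
\label{eq:leibniz}
\end{align}

\begin{example}
\label{ex:two}
Let $\Delta=\Msf=4$ and $\Lsf=\Ksf=16$. Label the users by $i=(i_1,i_2)\in[4]^2$ and the datasets by $j=(j_1,j_2)\in[4]^2$. Take $\Omega=[4]\times[4]$, and put
$$
\omega_{i_2,j_2}=\sum_{i_1,j_1}f_{(i_1,i_2),(j_1,j_2)}\;e_{(i_1,j_1)} .
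$$
Then $\iota_{(i_1,j_1)}\omega_{i_2,j_2}=f_{i,j}$. With $d=1$, \eqref{eq:leibniz} gives
\begin{align}
f_{i,j}I_B=\mu(\omega_{i_2,j_2})\,\iota_{(i_1,j_1)}+\iota_{(i_1,j_1)}\,\mu(\omega_{i_2,j_2}).
\label{eq:two}
\end{align}

\paragraph*{Data assignment and computing phases}
We use two families of $16$ workers.
\begin{itemize}
\item Worker $(i_1,j_2)$ of the first family holds the four datasets with second coordinate $j_2$. It reaches the four users with first coordinate $i_1$, and it sends
$$
X_{i_1,j_2}=\sum_{j_1}\iota_{(i_1,j_1)}W_{(j_1,j_2)}.
$$
\item Worker $(i_2,j_1)$ of the second family holds the four datasets with first coordinate $j_1$. It reaches the four users with second coordinate $i_2$, and it sends
$$
X'_{i_2,j_1}=\sum_{j_2}\mu(\omega_{i_2,j_2})W_{(j_1,j_2)}.
$$
\end{itemize}

\paragraph*{Decoding phase}
By~\eqref{eq:two}, user $(i_1,i_2)$ obtains
$$
F_i=\sum_{j_2}\mu(\omega_{i_2,j_2})X_{i_1,j_2}+\sum_{j_1}\iota_{(i_1,j_1)}X'_{i_2,j_1}.
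$$
The first sum is the true demand plus a virtual demand. The second sum cancels the virtual demand.

\paragraph*{Performance}
There are $32$ workers, and each sends $B$ symbols. For generic demands, a scalar scheme needs at least $37$ transmissions of this length. \hfill$\square$
\end{example}

For the general scheme, pad $\Fm$ with zero rows and columns and cut it into $\lceil\Lsf/x^m\rceil\lceil\Ksf/y^m\rceil$ blocks of size $x^m\times y^m$. We serve the blocks separately, and each user adds the results. It is therefore enough to serve one block with $2^{m-1}x^hy^{m-h}$ workers.

Label the users of the block by $i\in[x]^m$ and its datasets by $j\in[y]^m$. Put $v_c=(i_c,j_c)$ for $c\in[m]$, and write $f_{i,j}=f(v_1,\ldots,v_m)$.

\paragraph*{Step 1 (fixing the structured part)}
Take $\Omega=[m-1]\times([x]\times[y])$. For $c<m$, set
$$
O_c(v_c)=\iota_{(c,v_c)}.
$$
These maps do not depend on $\Fm$.

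\paragraph*{Step 2 (solving for the rest)}
For each $v_m$, we need an element $\omega_{v_m}\in\Lambda$ of degree $m-1$ such that
\begin{align}
O_{m-1}(v_{m-1})\cdots O_1(v_1)\,\omega_{v_m}=f(v_1,\ldots,v_m)\qquad\text{for all }v_1,\ldots,v_{m-1}.
\label{eq:solve}
\end{align}
These equations are linear in $\omega_{v_m}$. They are solved by
$$
\omega_{v_m}=\sum_{u_1,\ldots,u_{m-1}}f(u_1,\ldots,u_{m-1},v_m)\;e_{(1,u_1)}\wedge\cdots\wedge e_{(m-1,u_{m-1})}.
$$
Indeed, each contraction in turn selects $u_c=v_c$ and deletes the leading factor, with sign $+1$. Set $O_m(v_m)=\mu(\omega_{v_m})$.

\paragraph*{Step 3 (expanding the identity)}
Apply $\mu$ to both sides of~\eqref{eq:solve}, and use~\eqref{eq:leibniz} $m-1$ times. Each use doubles the number of terms, by placing one $O_c(v_c)$ at the left end or at the right end. We obtain
\begin{align}
f_{i,j}I_B=\sum_{\sigma\in\Sigma}\epsilon_\sigma\,O_{\sigma(1)}(v_{\sigma(1)})\cdots O_{\sigma(m)}(v_{\sigma(m)}).
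\label{eq:expand}
\end{align}
Here $\Sigma$ is a set of $2^{m-1}$ permutations of $[m]$, and $\epsilon_\sigma=\pm1$. Neither $\Sigma$ nor the signs depend on $(i,j)$.

For $\sigma\in\Sigma$, let $\Ec_\sigma$ be the set of indices of the $h$ rightmost factors, and let $\Dc_\sigma=[m]\setminus\Ec_\sigma$. We drop the subscript $\sigma$ on these sets, and write $i_{\Ec}=(i_c:c\in\Ec)$, and similarly for the other sub-vectors. Let $Q_\sigma$ be the product of the $h$ rightmost factors. Let $P_\sigma$ be the product of the other factors, including the sign. An empty product is $I_B$. Then~\eqref{eq:expand} becomes
\begin{align}
f_{i,j}I_B=\sum_{\sigma\in\Sigma}P_\sigma(i_{\Dc},j_{\Dc})\,Q_\sigma(i_{\Ec},j_{\Ec}).
\label{eq:PQ}
\end{align}

\paragraph*{Data assignment phase}
Use one worker for each triple $(\sigma,i_{\Ec},j_{\Dc})$. It holds the $y^h\le\Msf$ datasets whose labels agree with $j_{\Dc}$. It reaches the $x^{m-h}\le\Delta$ users whose labels agree with $i_{\Ec}$.

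\paragraph*{Computing phase}
This worker sends the $B$ symbols
$$
X_{\sigma,i_{\Ec},j_{\Dc}}=\sum_{j_{\Ec}}Q_\sigma(i_{\Ec},j_{\Ec})\,W_j .
$$

\paragraph*{Decoding phase}
For each $\sigma$, user $i$ receives $X_{\sigma,i_{\Ec},j_{\Dc}}$ for all $j_{\Dc}$. By~\eqref{eq:PQ},
$$
\sum_{\sigma\in\Sigma}\sum_{j_{\Dc}}P_\sigma(i_{\Dc},j_{\Dc})\,X_{\sigma,i_{\Ec},j_{\Dc}}=\sum_jf_{i,j}W_j .
$$

\paragraph*{Performance}
Each block uses $2^{m-1}x^hy^{m-h}$ workers of unit load, which proves~\eqref{eq:achN}. The assignment does not depend on $\Fm$. For~\eqref{eq:achN2}, the number of sub-messages is $2^{\Delta\Msf}$, whatever the values of $\Lsf$ and $\Ksf$.

\section{Conclusions and Future Research Directions}
\label{sec:conclusion}
Once messages can be split, the computing capability and the connectivity of a worker multiply instead of adding. For generic demands, the optimal communication cost is asymptotically $\Lsf\Ksf/(\Delta\Msf)$ when $\Delta$ and $\Msf$ are fixed. In the regime of Theorem~\ref{thm:opt}, part 2, the optimal number of workers with bounded load is asymptotically twice that value.

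These results are exact only to first order, and three questions remain. First, when $\Delta$ and $\Msf$ are as large as $\sqrt{\Lsf}$ and $\sqrt{\Ksf}$, we know $\Rsf^\star$ only within a factor of $2$. Second, for $\Lsf\neq\Ksf$, we have not determined the order of $\Rsf^\star$ for all $\Delta$ and $\Msf$. Third, both schemes use exponentially many sub-messages, and we do not know how much of the gain survives with polynomially many.

\appendices

\section{Proof of Lemma~\ref{lem:kst}}
\label{app:kst}
Let $d_1,\ldots,d_b$ be the numbers of elements in the columns, and let $\bar d$ be their mean. Each set of $r$ rows is contained in fewer than $s$ columns, so
$$
\sum_j\binom{d_j}{r}\le s\binom{a}{r}.
$$
We have $\binom{d}{r}\ge\max\{d-r,0\}^r/r!$ and $\binom ar\le a^r/r!$. Convexity then gives $b\max\{\bar d-r,0\}^r\le sa^r$. Therefore
$$
b\bar d\le br+ab(s/b)^{1/r}=ab\,\zeta(a,b;r,s).
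$$

\section{Proof of~\eqref{eq:optExp}}
\label{app:exp}
The first two inequalities follow from~\eqref{eq:convR} and~\eqref{eq:relations}. For the third, suppose first that $\Delta\Msf\le\Ksf$. Put
$$
\nu=\log\Ksf,\qquad m=\lceil\sqrt\nu\,\rceil,\qquad h=\left\lceil\frac{m\log\Msf}{\nu}\right\rceil .
$$
Then $0\le h\le m$ and $\Msf\le\Ksf^{h/m}\le\Msf\Ksf^{1/m}$.

Let $x$ be the largest integer with $x^m\le\Ksf$ and $x^{m-h}\le\Delta$. Let $y$ be the largest integer with $y^m\le\Ksf$ and $y^h\le\Msf$. Both are at least $1$. By maximality, each of $2x$ and $2y$ violates one of its two conditions. Hence
\begin{align*}
(2x)^{m-h}&\ge\min\{\Delta,\Ksf^{1-h/m}\}\ge\Delta\Ksf^{-1/m},\\
(2y)^h&\ge\min\{\Msf,\Ksf^{h/m}\}=\Msf,
\end{align*}
where the first line uses $\Delta\Msf\le\Ksf$.

Each ceiling in~\eqref{eq:achN} is at most twice its argument, because the arguments are at least $1$. Thus
$$
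\Nsf^\star(\Fm,1)\le\frac{2^{m+1}\Ksf^2}{x^{m-h}y^h}\le2^{2m+1+\nu/m}\,\frac{\Ksf^2}{\Delta\Msf}\le2^{3\sqrt\nu+3}\,\frac{\Ksf^2}{\Delta\Msf}.
$$

If $\Delta\Msf>\Ksf$, let each worker use only $\Msf'=\lfloor\Ksf/\Delta\rfloor\le\Msf$ datasets. Then $\Ksf/2\le\Delta\Msf'\le\Ksf$, and the bound just proved gives $\Nsf^\star(\Fm,1)\le2^{3\sqrt\nu+4}\,\Ksf$.

\end{document}
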